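\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\epsilon}
\newcommand{\ti}{\widetilde}
\newcommand{\Fix}{\operatorname{Fix}}
\renewcommand{\theenumi}{\alph{enumi}}

\begin{document}

\title{Real Lagrangian pairs and absorbing blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L_0,L_1$ be unions of components of the fixed loci of two anti-symplectic involutions of a closed symplectic manifold, and suppose that the involutions preserve a common Riemannian metric. We show that the number of points in which a transverse Hamiltonian image of $L_0$ meets $L_1$ is at least the total mod $2$ Betti number of $L_0\cap L_1$. We also show that a non-degenerate Hamiltonian perturbation of a symplectomorphism of finite order has at least as many fixed points as the total Betti number of the original fixed locus, over any field. No rationality, positivity, Maslov or spin condition is needed. The proofs reduce these statements to their known special cases, the Arnold-Givental and Arnold inequalities, by means of a mapping torus and blow-ups that make Morse functions almost perfect.
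\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A lower bound for the number of intersection points of two Lagrangians, valid after any Hamiltonian isotopy, is usually obtained in two steps. One defines the Floer cohomology of the pair \cite{floer}, and then one computes it. For the diagonal in a product the outcome is the homological Arnold conjecture, proved with rational coefficients by Fukaya-Ono \cite{fo} and Liu-Tian \cite{lt}.

Charest-Woodward \cite[Theorem 1.2]{cw} used stabilizing divisors to carry out the first step for pairs of Lagrangians in a rational symplectic manifold. Each Lagrangian is either the graph of a Hamiltonian diffeomorphism or the fixed locus of an anti-symplectic involution, subject to a spin condition and to divisibility of the Maslov number by four; see also Fukaya-Oh-Ohta-Ono \cite{fooo}. The two members of a pair may belong to different involutions. The second step is carried out in \cite{cw} for the diagonal, in characteristic zero.

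The bounds for a single Lagrangian have since been improved. Abouzaid-Blumberg \cite{ab} proved the Arnold inequality over finite fields, and Bai-Xu \cite{bx} and Rezchikov \cite{rez} proved an integral version. Bai-Shelukhin-Wang-Xu \cite{bswx} proved the Arnold-Givental conjecture, which concerns the whole fixed locus of one involution. Rabah \cite{rabah} constructed Floer homology over the integers for unobstructed relatively spin Lagrangians.

For two different involutions, the closest result we know is that of Iriyeh-Sakai-Tasaki \cite{ist}, who computed the Floer homology of a pair of real forms of a monotone Hermitian symmetric space. For symplectomorphisms of finite order, Gautschi \cite{gautschi} treated surfaces. Mak-Seyfaddini-Smith \cite{mss} constructed Floer theory on global quotient orbifolds, for invariant Hamiltonians, rational symplectic classes and coefficients of characteristic zero.

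In this paper we prove the intersection bound for pairs on an arbitrary closed symplectic manifold $(X,\omega)$. Our hypothesis is the following.

\begin{definition}\label{isom}
\begin{enumerate}
\item Lagrangians $L_0,L_1\subset X$ form an {\em isometric real pair} if there are anti-symplectic involutions $\tau_0,\tau_1$ of $X$, preserving a common Riemannian metric, such that $L_i$ is a union of connected components of $\Fix(\tau_i)$.
\item A symplectomorphism $f$ of $X$ is {\em isometric} if it preserves a Riemannian metric.
\end{enumerate}
\end{definition}

\noindent The metric exists by averaging whenever $\tau_0\tau_1$ resp. $f$ has finite order, and in particular when the involutions commute. The sets $L_0\cap L_1$ and $\Fix(f)$ are closed manifolds, whose components may have different dimensions. For a field $\F$ write
$$b(Y;\F)=\sum_j\dim H_j(Y;\F).$$

\begin{theorem}\label{main}
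Let $X$ be a closed symplectic manifold and $\phi$ a Hamiltonian diffeomorphism of $X$.
\begin{enumerate}
\item {\rm (Real pairs)} If $(L_0,L_1)$ is an isometric real pair and $\phi(L_0)$ is transverse to $L_1$, then
$$\#\big(\phi(L_0)\cap L_1\big)\ge b(L_0\cap L_1;\F_2).$$
\item {\rm (Fixed points)} If $f$ is an isometric symplectomorphism and the fixed points of $\phi f$ are non-degenerate, then for every field $\F$
$$\#\Fix(\phi f)\ge b(\Fix(f);\F).$$
\end{enumerate}
\end{theorem}

Both bounds are attained whenever the manifold on the right has a perfect Morse function. Part (a) goes beyond \cite{bswx} even for $\tau_0=\tau_1$, since it gives the Arnold-Givental inequality for each component of the fixed locus separately. Part (b) with $f$ the identity and $\F=\mathbb{Q}$ is the inequality obtained in \cite{cw}.

What we strengthen is the intersection bound that the main theorem of \cite{cw} provides. We do not construct a Floer complex, and for $f$ the identity the integral bound of \cite{bx} is finer than part (b). Holomorphic curves enter only through the following two results, which we use without proof.

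\begin{theorem}\label{known}
Let $Z$ be a closed symplectic manifold and $\Psi$ a Hamiltonian diffeomorphism of $Z$.
\begin{enumerate}
\item {\rm (\cite[Theorem A]{bswx})} If $Z_\R$ is the fixed locus of an anti-symplectic involution and $\Psi(Z_\R)$ is transverse to $Z_\R$, then $\#(\Psi(Z_\R)\cap Z_\R)\ge b(Z_\R;\F_2)$.
\item {\rm (\cite{ab}, also \cite[Theorem A]{bx})} If the fixed points of $\Psi$ are non-degenerate, then $\#\Fix(\Psi)\ge b(Z;\F_p)$ for every prime $p$.
\end{enumerate}
\end{theorem}

The argument runs as follows. We close up the mapping torus of $f$, or of $\tau_0\tau_1$, to a Hamiltonian circle manifold. One piece of the fixed set of the circle is $\Fix(f)$, or has real locus containing $L_0\cap L_1$. A Hamiltonian isotopy trades this piece for the points we wish to count, and leaves the rest $C$ of the fixed set in place. Theorem \ref{known} then gives the desired inequality, up to the difference between the Morse number of $C$ and its Betti number. This difference comes from the fundamental group and from torsion, and it can be large. We absorb it by taking the product with a large projective space and blowing up a bounded number of small submanifolds. The error stays bounded while the main term grows with the dimension of the projective space.

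The closing-up procedure adapts the resolution of cyclic singularities by Niederkr\"uger-Pasquotto \cite{np}. The comparison of Morse numbers with complexes over a group ring is familiar from work on stable Morse numbers, see Damian \cite{damian}. Blow-ups and torsion at different primes were used in \cite{openai} for the opposite purpose of constructing Hamiltonian maps with few fixed points.

\section{Circle actions}

In this section we build the auxiliary circle manifold. We denote by $\Phi_h^\eps$ the time $\eps$ flow of a Hamiltonian $h$. Signs are chosen so that for the form $dt\wedge ds$ the function $t$ generates translation in $s$. The circle is $S^1=\R/\Z$, so that $\pi|z|^2$ generates the standard action on $\C$.

\subsection{Clean intersections}

The following lemma is standard, compare Po\'zniak \cite{poz}.

\begin{lemma}\label{clean}
Let $\Lambda_0,\Lambda_1$ be compact Lagrangians intersecting cleanly in $Q$. Let $h_0,h_1$ be Hamiltonians and $h=(h_0-h_1)|_Q$. Set $Q_\eps=\Phi_{h_0}^\eps(\Lambda_0)\cap\Phi_{h_1}^\eps(\Lambda_1)$.
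\begin{enumerate}
\item If a compact set $\Omega$ contains no critical point of $h$, then $Q_\eps\cap\Omega=\emptyset$ for small $\eps>0$. The bound on $\eps$ depends only on the data near $\Omega$.
\item If $h$ is Morse, then for small $\eps>0$ the intersection $Q_\eps$ is transverse and in bijection with the critical set of $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
For small $\eps$ the set $Q_\eps$ is close to $Q$. Near a point of $Q$ choose coordinates $(q,a_0,a_1,w)$ with $\Lambda_0=\{a_1=w=0\}$ and $\Lambda_1=\{a_0=w=0\}$. Consider the equation
$$\Phi_{h_0}^\eps(q,a_0,0,0)=\Phi_{h_1}^\eps(q',0,a_1,0).$$
Its first three components determine $q'-q,a_0,a_1$ as smooth functions of $(q,\eps)$ vanishing at $\eps=0$. The last component then has the form $\eps(\xi(q)+O(\eps))=0$, where $\xi$ is the Hamiltonian vector field of $h_0-h_1$ modulo $T\Lambda_0+T\Lambda_1$. The symplectic form identifies this quotient with $T^*Q$, and $\xi$ with $\pm dh$. Both claims follow.
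\end{proof}

Applied to a graph and the diagonal, the lemma gives the same statements for the fixed points of $\Phi_h^\eps\psi$, where $\psi$ is a symplectomorphism with clean fixed set $Q$.

\begin{definition}
A {\em circle manifold} is a symplectic manifold $Z$ with a Hamiltonian action $R_a$, $a\in S^1$, whose moment map $\mu$ is proper as a map to some interval. It is {\em real} if it carries an anti-symplectic involution $\tau$ with $\mu\circ\tau=\mu$. In that case $\tau R_a\tau=R_{-a}$, and we write $Z_\R=\Fix(\tau)$.
\end{definition}

\begin{lemma}\label{circle}
Let $Z$ be a closed circle manifold, assumed real in the statements that involve $Z_\R$.
\begin{enumerate}
\item {\rm (Rotations)} The fixed set of $R_a$ is clean, and equals $Z^{S^1}$ for $a$ irrational. The Lagrangians $R_a(Z_\R)$ and $Z_\R$ intersect cleanly in $Z_\R\cap\Fix(R_{2a})$.
\item {\rm (Critical points)} Every critical point of the restriction of $\mu$ to $\Fix(R_a)$ or to $Z_\R\cap\Fix(R_a)$ lies in $Z^{S^1}$.
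\item {\rm (Smith inequalities)} $b(Z^{S^1};\F_p)\le b(Z;\F_p)$ and $b(Z_\R\cap Z^{S^1};\F_2)\le b(Z_\R;\F_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Lagrangian $R_a(Z_\R)$ is the fixed locus of $R_{2a}\tau$. So each set in (a) is the fixed set of a compact group, and the corresponding intersection of tangent spaces is the fixed subspace. Part (b) holds because $\Fix(R_a)$ is an invariant symplectic submanifold and $\mu$ is $\tau$-invariant.

Part (c) goes back to Frankel \cite{frankel} and Duistermaat \cite{duis}. For large $k$ the subgroup of order $p^k$ has fixed set $Z^{S^1}$, and the first claim is the Smith inequality for this subgroup \cite[Chapter III]{bredon}. For the second, $R_{2^{-k-1}}$ acts on $\Fix(R_{2^{-k}})$ as an involution commuting with $\tau$. Apply the Smith inequality on the real loci for $k=0,1,2,\ldots$ in turn.
\end{proof}

\subsection{Cuts and blow-ups}\label{cuts}

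Suppose that a function $\mu'$ generates a free circle action near the level $\mu'=c$. The {\em cut} of Lerman \cite{lerman} is the symplectic manifold obtained from $\{\mu'\le c\}$ by collapsing the orbits in the boundary. If $\mu'$ is invariant under $R_a$ and $\tau$, then the action, its moment map and $\tau$ descend to the cut.

We obtain such functions from tubular neighborhoods. Let $Y$ be a symplectic submanifold invariant under $R_a$, and under $\tau$ in the real case. Let $\nu=\bigoplus\nu_j$ be an invariant splitting of its Hermitian normal bundle, and let $a_j$ be positive integers. By the equivariant symplectic neighborhood theorem, a neighborhood of any compact invariant part of $Y$ is identified equivariantly with a neighborhood of the zero section in $\nu$, in such a way that
\begin{equation}\label{sigma}
\sigma(v)=\sum_j a_j\pi|v_j|^2
\end{equation}
generates the fiberwise rotation with weights $a_j$. The Moser argument applies also to $\tau$, since all the forms involved change sign under it.

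For $Y$ closed and all $a_j=1$, the cut of $\{\sigma\ge\delta\}$ with $\delta$ small is the {\em blow-up} along $Y$. It is again a circle manifold. In the real case its real locus is the real blow-up of $Z_\R$ along $Y\cap Z_\R$. If $Y\subset Z^{S^1}$, then the fixed set of the blow-up consists of the blow-up of $Z^{S^1}$ along $Y$, together with the projectivizations of the subbundles of $\nu$ of non-zero weight.

\begin{lemma}\label{cap} {\rm (Capping)}
Let $c$ be a regular value of the moment map of a circle manifold $M$, in the interior of its interval. There is a circle manifold, real if $M$ is, in which $\{\mu<c\}$ is the same as in $M$ and $\{\mu\ge c\}$ is compact.
\end{lemma}

\begin{proof}
Let $k$ be the largest order of a stabilizer on $\mu^{-1}(c)$. Nearby levels have the same stabilizers. Let $Y$ be the fixed set of $R_{1/k}$ near the level $c$. Split its normal bundle into the eigenbundles $\nu_j$ of $R_{1/k}$, with eigenvalues $e^{2\pi ia_j/k}$ and $0<a_j<k$. Each $\nu_j$ is preserved by $\tau$, because $\tau$ is anti-linear and conjugates $R_{1/k}$ to its inverse. Define $\sigma$ by \eqref{sigma}. Then $\Phi_\sigma^{1/k}=R_{1/k}$, so
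$$\mu'=(\mu-\sigma)/k$$
generates a circle action near $Y$. This action is free on $Y$ by maximality of $k$. It is therefore free near $Y$, since the bundle projection is equivariant.

Choose $\eta>0$ small and restrict to $\{\mu<c+\eta\}$. There the set $\{\mu\ge c+\sigma\}$ is closed and lies well inside the tubular neighborhood. Remove its interior and collapse the $\mu'$-orbits in its boundary. The result is a circle manifold with $\{\mu<c\}$ unchanged.

We claim that all stabilizers on the levels in $(c,c+\eta)$ have order less than $k$. Off the collapsed hypersurface this holds because the part of $Y$ above level $c$ has been removed. On the collapsed hypersurface $R_a$ acts as $\Phi_\sigma^a$, and a point above level $c$ is represented by a normal vector $v\ne0$. If $\Phi_\sigma^a(v)$ lies in the $\mu'$-orbit of $v$, then projection to $Y$ shows that $\Phi_\sigma^a(v)=v$. So the order of the stabilizer divides some $a_j$, which proves the claim.

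Repeat the construction at the level $c+\eta/2$, and so on. When $k=1$ we have $\sigma=0$, and the construction is the ordinary cut, after which no higher levels remain.
\end{proof}

\subsection{Mapping tori}\label{tori}

Let $f$ be a symplectomorphism of $X$ of finite order $m$ with $S=\Fix(f)\neq\emptyset$. Set $\theta=1/(2m)$ and
$$M=(X\times\R\times\R)\big/\big((x,s+2\theta,t)\sim(f(x),s,t)\big),$$
with the form $\omega+dt\wedge ds$. The function $\mu=t$ generates the circle action $R_a(x,s,t)=(x,s+a,t)$, whose stabilizers have order dividing $m$.

If $f=\tau_0\tau_1$, then $\tau_0f\tau_0=f^{-1}$, and $M$ is real with $\tau(x,s,t)=(\tau_0(x),-s,t)$. Writing $\hat L_i=\Fix(\tau_i)$, we have
\begin{equation}\label{sheets}
M_\R=(\hat L_0\times\{0\}\times\R)\sqcup(\hat L_1\times\{\theta\}\times\R).
\end{equation}

For $T>4$ apply Lemma \ref{cap} at the level $T$, and then to $-\mu$ in order to cap off below $-T$. We obtain a closed circle manifold $Z=Z_T$ with the following properties.
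\begin{enumerate}
\item[] (Middle region) The set $\{|\mu|<T\}$ is the same as in $M$.
\item[] (Translation property) The set $\{\mu>T-3\}$ is independent of $T$, up to adding a constant to $\mu$.
\item[] (Twisted locus) The set $W=\Fix(R_{2\theta})\cap\{-T<\mu\le T\}$ is open in $\Fix(R_{2\theta})$, and $W=S\times\Sigma$. Here $\Sigma$ is the open disk obtained from $(\R/2\theta\Z)\times(-T,T]$ by collapsing the circle $t=T$ to a point $o$. Moreover $W\cap Z^{S^1}=S\times\{o\}$.
\end{enumerate}
The second property holds if we use translates of one cap for all $T$. The third comes from the first step in the proof of Lemma \ref{cap}, in which $k=m$ and $Y$ is the product of $S$ with a cylinder.

In the real case $W\cap Z_\R=(\hat L_0\cap\hat L_1)\times\Sigma_\R$. The interval $\Sigma_\R$ consists of the two arcs $s=0$ and $s=\theta$, joined at $o$.

\section{Absorbing blow-ups}

In this section we show that, after a product and a few blow-ups, any closed manifold has a Morse function that is perfect up to a bounded error. Let $\K$ be $\R$ or $\C$, and let $p$ be a prime, with $p=2$ if $\K=\R$. Let $C$ be a closed connected manifold, symplectic if $\K=\C$. Set
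$$V=C\times\T\times\K P^n,\qquad d=\dim V,$$
where $\T=S^1$ if $\K=\R$ and $\T=S^1\times S^1$ if $\K=\C$. A quantity is {\em bounded} if it has an upper bound independent of $n$.

\subsection{Centers}

Let $\Theta_p$ be the product of $S^1$ with the circle bundle of Euler number $p$ over the two-torus. This Kodaira-Thurston manifold has an integral symplectic form, so it embeds as a symplectic submanifold of a projective space \cite{tischler}; compare McDuff \cite{mcduff}.

The circle bundle has first homology $\Z^2\oplus\Z/p$, and it has a Morse function with $1,3,3,1$ critical points of index $0,1,2,3$. The only non-zero differential in its integral Morse complex is therefore equivalent to $\operatorname{diag}(p,0,0)$. So $\Theta_p$ has a Morse complex whose differential is divisible by $p$, and has Smith normal form containing $p$ both from degree $2$ to $1$ and from degree $3$ to $2$.

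\begin{definition}
A {\em center} in $V$ is a submanifold of one of the following types.
\begin{enumerate}
\item (Graphs) The image of $\T\to V$, $u\mapsto(\gamma(u_1),u,y(u_1))$. Here $u_1$ is the first coordinate of $u$, $\gamma$ is a loop in $C$, and $y$ is a loop in $\K P^n$, constant if $\K=\C$.
\item (Torsion centers) For $\K=\C$, a symplectically embedded copy of $\Theta_p$ in a fiber $\{\mathrm{pt}\}\times\C P^n$.
\end{enumerate}
\end{definition}

For $\K=\C$ the centers are symplectic, so their normal bundles are complex. Blow-ups in this section are taken over $\K$.

\begin{proposition}\label{absorb} {\rm (Absorption)}
For all large $n$ there is a bounded number of disjoint centers in $V$ such that the blow-up $\ti V$ along them has a Morse function with at most $b(\ti V;\F_p)+c$ critical points, where $c$ is bounded.
\end{proposition}

The proof occupies the rest of the section. We begin by choosing the centers. Starting from a product of Morse functions, choose a self-indexing Morse-Smale pair on $V$ with at most $B$ critical points of each index, where $B$ is independent of $n$. Let $G=\pi_1(V)$, and let $\mathfrak m$ be the kernel of the augmentation $\Z[G]\to\F_p$.

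Choose a bounded list of loops $(\gamma_i,y_i)$, $i=1,\ldots,l$, generating $\pi_1(C\times\K P^n)$, with the first one constant. Let $g_i\in G$ be the class of the $u_1$-circle in the corresponding graph. For $\K=\C$ let $g_0$ be the class of the $u_2$-circle. The $g_i$ generate $G$. Hence $\mathfrak m$ is generated as a left ideal by the following list, with either choice of sign:
\begin{equation}\label{list}
\begin{aligned}
&g_1-1,\ \ldots,\ g_l-1,\quad 2\pm(g_1-1)&&(\K=\R),\\
&g_1-1,\ \ldots,\ g_l-1,\quad g_0-1,\quad p&&(\K=\C).
\end{aligned}
\end{equation}

To each entry $\rho$ of the list we assign $2B$ centers, of which $B$ are called {\em even} and $B$ are called {\em odd}. For $g_i-1$ with $i\ge1$ they are graphs of loops homotopic to $(\gamma_i,y_i)$. For $2\pm(g_1-1)$ and $g_0-1$ they are graphs of loops homotopic to $(\gamma_1,y_1)$. For $p$ they are torsion centers. When $n$ is large, the centers can be chosen with disjoint projections to $\K P^n$.

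\subsection{Morse complexes}

Morse complexes are based complexes of left modules over the group ring of the fundamental group. The centers have codimension at least three, so their complement has fundamental group $G$. This gives a ring homomorphism $\Z[G]\to\Z[\pi_1(\ti V)]$, which we suppress from the notation. Let $A$ be the Morse complex of $V$, with scalars extended to $\Z[\pi_1(\ti V)]$.

\begin{lemma}\label{complex}
There is a Morse-Smale pair on $\ti V$, with a bounded number of critical points of each index, whose complex has the following properties.
\begin{enumerate}
\item {\rm (Splitting)} In degrees $6,\ldots,d-9$ it is the direct sum of $A$ and one based complex $E_\Gamma$ for each center $\Gamma$.
\item {\rm (Minimality)} The differential of $E_\Gamma$ vanishes under the augmentation to $\F_p$.
\item {\rm (Absorbers)} Suppose that $\Gamma$ is assigned to $\rho$ and $6\le j\le d-10$. There are a chain $k\in E_{\Gamma,j+1}$ and a module homomorphism $\lambda:E_{\Gamma,j}\to\Z[\pi_1(\ti V)]$ with $\lambda(\partial k)=\rho$. The sign in \eqref{list} is taken to be $(-1)^j$.
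\end{enumerate}
\end{lemma}

\begin{proof}
The centers have dimension at most four. In general position they miss the ascending manifolds of index at least five and the descending manifolds of index at most four. So the gradient flow pushes them into the level set of value $9/2$. By general position in that level set we may take them to be disjointly embedded there, and to miss the compact union of the descending manifolds of index at most $d-5$. For large $d$, homotopic embeddings of the centers are isotopic. After composing the Morse-Smale pair with a diffeomorphism, we may therefore assume that the given centers are in this position.

We modify the function in thin tubes around the centers, disjoint from those descending manifolds. This does not change the differential of an old critical point of index at most $d-5$. In the tube around $\Gamma$ the function is linear in one normal coordinate. Perform the standard birth of critical points in each normal fiber, symmetrically in the other normal coordinates. This creates a Morse-Bott minimum, which we may take to be $\Gamma$, and a parallel critical manifold of index one. Perturbing the latter gives a bounded number of critical points, all of index at most five.

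The pull-back of the function to $\ti V$ has a Morse-Bott minimum along the exceptional locus $P(\nu)$, where $\nu$ is the normal bundle of $\Gamma$. Write $\nu=\K^{r+1}\oplus\nu'$, where $\nu'$ has real rank at most four. The function $|v'|^2/|v|^2$ on $P(\nu)$, with $v'$ the component in $\nu'$, has two critical manifolds. They are the minimum $\Gamma\times\K P^r$ and the maximum $P(\nu')$, whose index is at least $d-8$. Perturb first by this function. Then perturb by a product Morse function on $\Gamma\times\K P^r$, and by a Morse function with a bounded number of critical points on $P(\nu')$.

Choose the gradient tangent to these submanifolds and generic elsewhere. Descending flow lines that start in $\Gamma\times\K P^r$ stay there. This proves (a), with $E_\Gamma$ the product complex of $\Gamma\times\K P^r$. A loop in $\Gamma\times\{\mathrm{pt}\}$ can be pushed off the exceptional locus to a parallel of the same loop in $\Gamma$. So for suitable base paths the loops in the graphs represent the classes $g_i$.

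Suppose that $\K=\R$. Let $g$ be the class of $\Gamma$ and $z$ the class of $\R P^1$. The complex $E_\Gamma$ has generators $e_j$ of degree $j$ and $e_j'$ of degree $j+1$, with
$$\partial e_j=(1+(-1)^jz)e_{j-1},\qquad
\partial e_j'=(1+(-1)^jz)e_{j-1}'+(-1)^j(g-1)e_j.$$
This gives (b). Denote coordinate functionals by a star. Then
$$e_j^*\big(\partial((-1)^je_j')\big)=g-1,\qquad
\big(e_j^*+(e_{j-1}')^*\big)\big(\partial(e_{j+1}+e_j')\big)=2+(-1)^j(g-1),$$
which gives (c).

Suppose that $\K=\C$. Then $E_\Gamma$ is the sum of the shifts of the complex of $\Gamma$ by $0,2,\ldots,2r$, and $2r\ge d-10$. For a graph, the matrix entries of both differentials of the torus are $g_i-1$ and $g_0-1$, up to sign. A torsion center lies in a simply connected subset of $V$, so its complex is extended from the integral one, in which $p$ occurs in two consecutive differentials. In either case (b) holds, and (c) holds for both parities of $j$.
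\end{proof}

\subsection{Cancellation}

We use two operations from the proof of the $s$-cobordism theorem, see \cite{kervaire}, \cite[Chapter 1]{lueck} and \cite{milnor}. Both apply to a Morse-Smale pair on a closed connected $d$-manifold, provided that all the indices involved lie between $3$ and $d-3$.
\begin{enumerate}
\item[] (Sliding) A basis element $x$ may be replaced by $x+rx'$, where $x'$ is another basis element of the same degree and $r$ lies in the group ring.
\item[] (Cancelling) Write $D_{xy}$ for the coefficient of $y$ in $\partial x$. If $D_{xy}=1$, then the critical points $x,y$ may be removed. The other coefficients of that differential become $D_{x'y'}-D_{x'y}D_{xy'}$, and the remaining coefficients of the other differentials are unchanged.
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{absorb}]
First we put $A$ in normal form modulo $p$. The reduction of $A$ to $\F_p$ has bases with disjoint subsets $\cX_j,\cY_j$ in each degree $j$, such that $\partial$ maps $\cX_{j+1}$ bijectively onto $\cY_j$ and kills the other basis elements. For large $n$ we have $H_j(V;\F_p)\ne0$ for $0\le j\le d$. So in each degree some basis element lies outside $\cX_j\cup\cY_j$. By rescaling it we arrange that the change of basis has determinant one. The change of basis is then a product of elementary matrices, and is realized in degrees $6,\ldots,d-9$ by (Sliding) with integer coefficients.

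Fix $j$ with $6\le j\le d-10$. For $x\in\cX_{j+1}$ and $y\in\cY_j$, let $\delta_{xy}$ be $1$ if $x$ corresponds to $y$ and $0$ otherwise. Then $\delta_{xy}-D_{xy}$ lies in the image of $\mathfrak m$, so
$$\delta_{xy}-D_{xy}=\sum_\rho r_{x,y,\rho}\,\rho,$$
where $\rho$ runs over \eqref{list}. Since $\#\cY_j\le B$, we can choose distinct centers $\Gamma(y,\rho)$, assigned to $\rho$ and of the same parity as $j$. Let $k_{y,\rho}$ and $\lambda_{y,\rho}$ be given by (Absorbers), with $\lambda_{y,\rho}$ extended by zero to the other summands. Define
$$\hat x=x+\sum_{y,\rho}r_{x,y,\rho}\,k_{y,\rho},\qquad
\lambda_y=y^*+\sum_\rho\lambda_{y,\rho}.$$
By (Splitting),
\begin{equation}\label{identity}
\lambda_y(\partial\hat x)=D_{xy}+\sum_\rho r_{x,y,\rho}\,\rho=\delta_{xy}.
\end{equation}

Now make the following slides for all such $j$. Replace each $x\in\cX_{j+1}$ by $\hat x$. Replace each generator $e$ of degree $j$ that belongs to a center of the parity of $j$ by
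$$e-\sum_{y\in\cY_j}\lambda_y(e)y.$$
In the new basis the coordinate functional of $y$ is $\lambda_y$. Indeed, $\lambda_y$ vanishes on the modified generators $e$ by construction. It vanishes on the elements $\hat x$ of degree $j$ because these involve only $\cX_j$ and centers of the other parity.

By \eqref{identity}, the block of the differential from the elements $\hat x$ of degree $j+1$ to $\cY_j$ is now the identity matrix. Cancelling one of these pairs leaves the rest of each such block unchanged. So all the pairs can be cancelled.

By (Minimality), the rank modulo $p$ of the differential from degree $j+1$ to degree $j$ was $\#\cY_j$. Hence for $7\le j\le d-10$ exactly $\dim H_j(\ti V;\F_p)$ critical points of index $j$ remain. There are seventeen other indices, and each has a bounded number of critical points.
\end{proof}

\section{Relative inequalities}

In this section we deduce from Theorem \ref{known} a version in which part of the fixed set of a circle action may be discarded from both sides. Let $Z$ be a closed circle manifold and $C\subset Z^{S^1}$ a compact set. We call a Hamiltonian diffeomorphism $\Psi$ a {\em rotation near $C$} if it is generated by a Hamiltonian that has the form $a(r)\mu$, $r\in[0,1]$, on an invariant neighborhood of $C$, with $\int_0^1a(r)\,dr$ irrational.

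\begin{theorem}\label{relative}
Let $Z$ be a closed circle manifold.
\begin{enumerate}
\item Suppose that $Z$ is real and $Z_\R\cap Z^{S^1}=P\sqcup C$, where $P$ and $C$ are unions of components. If $\Psi$ is a rotation near $C$, and $\Psi(Z_\R)\cap Z_\R$ consists of $C$ and $N$ further points at which the intersection is transverse, then $N\ge b(P;\F_2)$.
\item Suppose that $Z^{S^1}=P\sqcup C$, where $P$ and $C$ are unions of components. If $\Psi$ is a rotation near $C$, and $\Fix(\Psi)$ consists of $C$ and $N$ further non-degenerate points, then $N\ge b(P;\F_p)$ for every prime $p$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $U$ be an invariant neighborhood of $C$ on which the Hamiltonian is $a(r)\mu$, small enough to miss $P$ and the $N$ points. Let
$$F=S^1\times S^1\times\C P^n,$$
with the trivial circle action and the involution $(u_1,u_2,y)\mapsto(u_1,-u_2,\bar y)$. Its real locus $F_\R$ consists of two copies of $S^1\times\R P^n$. Both $F$ and $F_\R$ have Morse functions with $4(n+1)$ critical points, and this number is the total Betti number of $F$ over $\F_p$ and of $F_\R$ over $\F_2$.

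We prove (a). For each component $C'$ of $C$, apply Proposition \ref{absorb} with $\K=\R$. Each resulting circle $u_1\mapsto(\gamma(u_1),u_1,y(u_1))$ determines a torus
$$(u_1,u_2)\mapsto(\gamma(u_1),u_1,u_2,y(u_1))\in C'\times F\subset Z\times F.$$
The torus is symplectic because $\gamma$ and $y$ depend on only one variable. It is invariant under the involution and fixed pointwise by the circle. Its real locus consists of the given circle in each of the two components of $C'\times F_\R$. The tori are disjoint. Let $\ti Z$ be the blow-up of $Z\times F$ along all of them, performed inside $U\times F$.

By Section \ref{cuts} we have
$$\ti Z_\R\cap\ti Z^{S^1}=(P\times F_\R)\sqcup\ti C,$$
where $\ti C$ has two kinds of components. Those of the first kind are the blow-ups in Proposition \ref{absorb}. Those of the second kind are projective bundles over circles, arising from the non-zero weights of the action on $TZ|_C$; their number and dimensions are bounded. Therefore $\ti C$ has a Morse function with at most $b(\ti C;\F_2)+c$ critical points, with $c$ independent of $n$.

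The Hamiltonian generating $\Psi\times\mathrm{id}$ extends over the blow-up as $a(r)$ times the moment map. Let $\ti\Psi$ be its time-one map. It preserves the blow-up of $U\times F$, and is an irrational rotation there. By Lemma \ref{circle}(a), the Lagrangians $\ti\Psi(\ti Z_\R)$ and $\ti Z_\R$ intersect cleanly, in $\ti C$ and $N$ copies of $F_\R$. Perturb them by Lemma \ref{clean}(b) and apply Theorem \ref{known}(a). Together with Lemma \ref{circle}(c) this gives
$$4(n+1)\,b(P;\F_2)+b(\ti C;\F_2)\ \le\ b(\ti Z_\R;\F_2)\ \le\ 4(n+1)N+b(\ti C;\F_2)+c.$$
Letting $n\to\infty$ proves (a).

For (b), apply Proposition \ref{absorb} with $\K=\C$ to each component $C'$ of $C$. The centers are symplectic submanifolds of $C'\times F$, and we blow up $Z\times F$ along them. The fixed set of the circle becomes $(P\times F)\sqcup\ti C$. Here $\ti C$ consists of the blow-ups in Proposition \ref{absorb} and of projective bundles of bounded rank over the centers. So it has a Morse function with at most $b(\ti C;\F_p)+c$ critical points. The fixed set of $\ti\Psi$ is clean, and consists of $\ti C$ and $N$ copies of $F$. By Theorem \ref{known}(b), the displayed inequalities hold with $\ti Z$ in place of $\ti Z_\R$ and $\F_p$ in place of $\F_2$.
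\end{proof}

\section{Intersections and fixed points}

In this section we prove Theorem \ref{main} by constructing diffeomorphisms of $Z_T$ to which Theorem \ref{relative} applies. Fix a Hamiltonian $H_r$, $r\in[0,1]$, generating $\phi$. After adding a constant we may assume that $H>0$. In case (a) set $f=\tau_0\tau_1$. We may assume that $L_0\cap L_1$ resp. $\Fix(f)$ is non-empty.

\subsection{Finite order}

\begin{lemma}\label{finite}
It suffices to prove Theorem \ref{main} when $f$ has finite order.
\end{lemma}

\begin{proof}
The closure $K$ of the group generated by $f$ in the isometry group is a compact abelian Lie group of symplectomorphisms. Only finitely many subgroups of $K$ occur as stabilizers, and $f$ lies in none of the proper ones. Elements of finite order are dense in $K$. So there are elements $f'=fg^2$ of finite order, with $g\in K$ arbitrarily close to the identity, such that $\Fix(f')=X^K=\Fix(f)$. For $g$ close to the identity, $\phi f'$ is non-degenerate and has as many fixed points as $\phi f$. This handles (b).

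In case (a), each $\tau_i$ acts on $K$ by inversion. So $\tau_1'=g^{-1}\tau_1g=\tau_1g^2$ is an anti-symplectic involution with $\tau_0\tau_1'=f'$. Set $L_1'=g^{-1}(L_1)$. Both $L_0\cap L_1$ and $L_0\cap L_1'$ lie in $X^K$, which $g$ fixes pointwise, so they are equal. For $g$ close to the identity, $\phi(L_0)$ is transverse to $L_1'$ and meets it in as many points as it meets $L_1$.
\end{proof}

From now on $f$ has order $m$, and $Z=Z_T$ is the manifold of Section \ref{tori}.

\subsection{Real pairs}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Let $P=(L_0\cap L_1)\times\{o\}$, and let $C$ be its complement in $Z_\R\cap Z^{S^1}$. The Lagrangians
$$\Lambda_0=R_\theta(Z_\R),\qquad\Lambda_1=Z_\R$$
intersect cleanly in $Z_\R\cap\Fix(R_{2\theta})$. By \eqref{sheets}, the part of $\Lambda_i$ in the middle region consists of the sheet $\hat L_i\times\{\theta\}\times(-T,T)$ and a sheet at $s=0$.

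\medskip\noindent{\em Step 1: The Hamiltonians below the top.}
Let $\kappa_i:X\to[0,1]$ equal $1$ near $L_i$ and $0$ near $\hat L_i-L_i$. Let $\beta(s)$ equal $1$ for $|s-\theta|\le\theta/4$ and have support in $|s-\theta|<\theta/2$. For $T$ large choose $v:[-T,T]\to\R$ such that
\begin{itemize}
\item $v=0$ near $-T$, and $v(t)=\frac34(t-T)$ for $t\ge T-3$;
\item $-2\le v'<1$, and $|v'-\frac12|<\frac18$ for $|t|\le T/4$;
\item $v'(t)-\frac12$ has the sign of $t$, and $v''(0)>0$.
\end{itemize}
These conditions are compatible, since negative values of $v'$ on $[-T,-T/4]$ can make $\int v'=0$. On a neighborhood of $\{\mu\le T-1\}$ define
$$h_0=\mu-\kappa_0(x)\beta(s)v(t),\qquad h_1=\kappa_1(x)\beta(s)v(t),$$
where the products are extended by zero.

\medskip\noindent{\em Step 2: The Hamiltonians at the top.}
Consider $h=h_0-h_1$ on $(\hat L_0\cap\hat L_1)\times\Sigma_\R$. On the arc $s=0$ it equals $t$. On the arc $s=\theta$ it equals $t-(\kappa_0+\kappa_1)v$. The function $\kappa_0+\kappa_1$ is locally constant on $\hat L_0\cap\hat L_1$, and takes the value $2$ exactly on $L_0\cap L_1$. The behavior of $h$ on the arc $s=\theta$ is as follows:
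$$\begin{array}{c|ccc}
\kappa_0+\kappa_1&0&1&2\\ \hline
\text{value at }t=T-1&T-1&T-\frac14&T+\frac12\\
\text{slope for }T-3\le t\le T-1&1&\frac14&-\frac12
\end{array}$$

We extend $h$ over the segment $\{t\ge T-1\}$ of $\Sigma_\R$, one component of $\hat L_0\cap\hat L_1$ at a time. In the first two cases, extend it so that it equals $\mu$ near $o$ and has no other critical point on the segment. In the third case, extend it without critical points, decreasing from the end on the arc $s=\theta$ to the end on the arc $s=0$.

Now extend $h_1$ to $Z$ with support in $\{\mu<T-\frac12\}$. Extend $h_0$ so that $h_0-h_1$ restricts to $h$, and so that $h_0=\mu$ near $C$ and near $\Fix(R_{2\theta})-W$. By (Translation property), the choices on $\{\mu>T-3\}$ can be made independently of $T$. By Lemma \ref{circle}(b), all critical points of $h_0-h_1$ on $\Lambda_0\cap\Lambda_1\cap\{\mu\ge T-2\}$ lie in $C$.

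\medskip\noindent{\em Step 3: The intersection after a short flow.}
Set $\Lambda_i'=\Phi_{h_i}^\eps(\Lambda_i)$, with $\eps$ irrational and $0<\eps<\theta/12$. On an invariant neighborhood of $C$ the two flows are $R_\eps$ and the identity. There the intersection is $C$, by Lemma \ref{circle}(a). By Lemma \ref{clean}(a) we may fix $\eps$, {\em independently of $T$}, so that
$$\Lambda_0'\cap\Lambda_1'\cap\{\mu\ge T-2\}=C\cap\{\mu\ge T-2\},$$
and so that both flows keep $\{\mu\ge T-1\}$ inside $\{\mu>T-2\}$ up to time $\eps$.

On the parts of $\Lambda_i$ in $\{\mu\le T-1\}$ the flows are explicit and preserve $\mu$, because $\kappa_i$ and $\beta$ are locally constant along the trajectories. In $\{\mu\le-T\}$ they are $R_\eps$ and the identity, so the intersection there lies in $C$. The two sheets at $s=0$ are moved apart. The sheets at $s=\theta$ become the following four sheets:
$$\begin{array}{lll}
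\Lambda_0':& L_0\times\{s=\theta+\eps(1-v'(t))\},&(\hat L_0-L_0)\times\{s=\theta+\eps\},\\[2pt]
\Lambda_1':& L_1\times\{s=\theta+\eps v'(t)\},&(\hat L_1-L_1)\times\{s=\theta\}.
\end{array}$$
Since $v'<1$, a sheet in the first row can meet a sheet in the second only if they are the sheets of $L_0$ and $L_1$. Their $s$-coordinates differ by $\eps(1-2v'(t))$, which has the sign of $-t$.

\medskip\noindent{\em Step 4: Inserting $\phi$.}
We use a form of Lagrangian suspension. Let $s_0=\theta+\eps/2$. Let $\beta_1(s)$ equal $1$ for $|s-s_0|\le\eps/4$ and have support in $|s-s_0|<\eps/2$. Since $\eps$ is independent of $T$, for $T$ large there is a function $\chi(t)$ supported in $|t|<T/4$ with
$$\chi=1\text{ near }0,\qquad t\chi'(t)\le0,\qquad|\chi'|\max H\le\eps/8.$$
Let $\psi$ be the time-one map of $\beta_1(s)\chi(t)H_r(x)$.

The only sheet of $\Lambda_0'$ meeting the support of this Hamiltonian is that of $L_0$. Over $|t|\le T/4$ it starts within $\eps/8$ of $s_0$. Where $\beta_1=1$, the flow preserves $t$, moves $x$ by the flow of $\chi(t)H_r$, and moves $s$ with velocity $\chi'(t)H_r(x)$. So the sheet drifts by at most $\eps/8$. It remains in the region $\beta_1=1$, and in particular it misses the sheet of $\hat L_1-L_1$.

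The drift is zero or has the sign of $-t$. Hence the moved sheet can meet the sheet of $L_1$ only at $t=0$. Near $t=0$ it equals $\phi(L_0)\times\{s=\theta+\eps(1-v'(t))\}$. Since $v''(0)>0$, the intersection of the two sheets is transverse, and is a copy of $\phi(L_0)\cap L_1$.

Thus the diffeomorphism
$$\Psi=(\Phi_{h_1}^\eps)^{-1}\circ\psi\circ\Phi_{h_0}^\eps\circ R_\theta$$
is a rotation near $C$, and $\Psi(Z_\R)\cap Z_\R$ consists of $C$ and $\#(\phi(L_0)\cap L_1)$ transverse points. Theorem \ref{relative}(a) completes the proof.
\end{proof}

\subsection{Fixed points}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Betti numbers depend only on the characteristic of the field, and the rational ones are at most those over $\F_2$. So we may take $\F=\F_p$. Let $P=S\times\{o\}$ and $C=Z^{S^1}-P$.

Fix $a>2\max H$. For $T$ large, the rectangle $(0,2\theta)\times(-T,T)\subset\Sigma$ contains a closed ellipse $D'$ of area $a+1$. Let $I$ be the quadratic function that vanishes at its center and whose value is the area enclosed by each level curve. The flow of $I$ is a rotation of period one. Let $D=\{I\le a\}$. The product $X\times D'$ embeds in the middle region, and $R_{2\theta}$ acts on it as $f\times\mathrm{id}$.

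The only critical point of $t$ on $\Sigma$ is a non-degenerate maximum at $o$. Compose $t$ with a compactly supported diffeomorphism of $\Sigma$ carrying $D'$ onto a round disk about $o$. This gives a function $u$ on $\Sigma$ that equals $t$ outside a compact set, equals $T-cI$ on $D'$ for some $c>0$, and has the center of $D$ as its only critical point. Choose $h:Z\to\R$ equal to $u$ on $W=S\times\Sigma$ and near $X\times D$, and equal to $\mu$ near $\Fix(R_{2\theta})-W$.

By Lemma \ref{circle}(b), the critical points of $h$ on $\Fix(R_{2\theta})$ lie in $C$ or over the center of $D$. Choose $\eps>0$ small and irrational, with $c\eps<1/2$. By Lemmas \ref{clean}(a) and \ref{circle}(a), the fixed set of $\Phi_h^\eps R_{2\theta}$ outside $X\times D$ is $C$. On $X\times D$ this map is the product of $f$ with the rotation of $D$ through $-c\eps$ turns.

Choose a function $\chi$ on $[0,a]$ that equals $1$ near $0$, vanishes near $a$, and satisfies $-\frac12\le\chi'\max H\le0$. Let $\psi$ be the time-one map of $\chi(I)H_r(x)$, which is supported in $X\times D$. It preserves $I$, moves $x$ by the flow of $\chi(I)H_r$, and rotates the coordinate in $D$ through
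$$\chi'(I)\int_0^1H_r(x(r))\,dr\in[-\tfrac12,0]$$
turns. Hence $\Psi=\psi\circ\Phi_h^\eps\circ R_{2\theta}$ rotates the coordinate in $D$ through an amount strictly between $-1$ and $0$. Its fixed points in $X\times D$ therefore lie over the center. Near the center, $\Psi$ is the product of $\phi f$ with a non-trivial rotation.

So $\Psi$ is a rotation near $C$, and $\Fix(\Psi)$ consists of $C$ and $\#\Fix(\phi f)$ non-degenerate points. Theorem \ref{relative}(b) completes the proof.
\end{proof}

\subsection{Consequences}

\begin{corollary}\label{sharp}
Let $(L_0,L_1)$ be an isometric real pair in a closed symplectic manifold.
\begin{enumerate}
\item If $L_0$ meets $L_1$, then so does every Hamiltonian image of $L_0$. In particular, no component of the fixed locus of an anti-symplectic involution is displaceable.
\item If $L_0\cap L_1$ has a Morse function that is perfect over $\F_2$, then the least number of points in a transverse intersection $\phi(L_0)\cap L_1$ is exactly $b(L_0\cap L_1;\F_2)$.
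\end{enumerate}
The corresponding statements hold for the fixed points of an isometric symplectomorphism, over any field.
\end{corollary}

\begin{proof}
An empty intersection is transverse, so (a) follows from Theorem \ref{main}. For (b), combine Theorem \ref{main} with Lemma \ref{clean}(b).
\end{proof}

\begin{example}
\begin{enumerate}
\item {\rm (Ample canonical bundle)} Let $X$ be a smooth projective variety with ample canonical bundle, equipped with its K\"ahler-Einstein form. By uniqueness of this form, every holomorphic or anti-holomorphic automorphism is an isometry. So Theorem \ref{main} applies to every automorphism of $X$ and to any two of its real forms.
\item {\rm (Surfaces with two real structures)} Let $X\subset\C P^3$ be a smooth surface defined by a real polynomial that is even in $x_0$, with $[1:0:0:0]\notin X$. Let $\tau_0$ be complex conjugation and $\tau_1$ its composition with $x_0\mapsto-x_0$. The two real loci meet in the real plane curve $X(\R)\cap\{x_0=0\}$, and their mod $2$ intersection number is zero. If the curve has $k$ components, then the least number of transverse intersection points after a Hamiltonian isotopy is exactly $2k$.
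\end{enumerate}
\end{example}

\begin{remark}
The common metric in Definition \ref{isom} cannot simply be omitted. A Hamiltonian image of the equator in the two-sphere is again the fixed locus of an anti-symplectic involution. It may meet the equator in arbitrarily many points, while a further Hamiltonian isotopy reduces the number to two.
\end{remark}

\end{document}
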